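# One Curved Piece Suffices: The Complexity of Recognizing Hypergraphs of Translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hypergraph is representable by translates of a set $C\subset\mathbb R^d$ if its vertices can be drawn as points and its hyperedges as translates of $C$, each containing exactly its own vertices. Bertschinger, El Maalouly, Kleist, Miltzow, and Weber showed that deciding this is $\exists\mathbb R$-complete for convex, computable sets with two further properties. The boundary must have two opposite curved pieces, and a hyperplane must separate the two differences of any two translates. We remove the second hypothesis and weaken the first to a single curved piece, which answers one of their questions. In particular, recognition is $\exists\mathbb R$-hard for every semialgebraic convex body in dimension $d\ge2$ that is smooth or strictly convex. In the plane, it is $\exists\mathbb R$-hard for every semialgebraic convex body other than a polygon. The same results hold for intersection graphs of translates. The main tool is a rigidity theorem for the hypergraph of a large, fine grid.

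**Keywords:** Geometric hypergraph · recognition · existential theory of the reals · convex body · translates · rigidity.

## 1 Introduction

A common way to draw a set system is to place a point for each element and to enclose each set in a region. The drawing is most uniform when all regions are translates of one shape.

The same question arises when one wants to reconstruct a geometric situation. Suppose several transmitters have identical, identically oriented antennas, and we are told which receivers hear which transmitter. Is there a placement that explains the data? If an antenna covers a disk, this problem is known to be as hard as solving polynomial systems over the reals. If it covers a half-disk, or a generic smooth convex region in space, the known reductions do not apply. We show that the problem remains hard for these shapes.

*Problem Definition.* Let $\mathcal T_C$ be the family of translates of $C\subset\mathbb R^d$. A *representation* of a hypergraph $H=(V,E)$ by $\mathcal T_C$ consists of points $p_v$ and sets $s_e\in\mathcal T_C$ such that $p_v\in s_e$ if and only if $v\in e$. The problem $\mathrm{Recognition}(\mathcal T_C)$ asks whether a given hypergraph has a representation. The set $C$ is fixed.

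*Curved and Semialgebraic Bodies.* A *convex body* is a compact convex set with non-empty interior. We call it *curved* if some supporting hyperplane meets it in a single point, near which the boundary is $C^1$. It is *semialgebraic* if it is described by a Boolean combination of polynomial inequalities. It is *defined over $\mathbb Q$* if the polynomials can be chosen with rational coefficients.

Bertschinger et al. [5] use three related notions. A body is *bi-curved* if two parallel supporting hyperplanes have the property above. It is *difference-separable* if, for all translates $C_1,C_2$, a hyperplane strictly separates $C_1\setminus C_2$ from $C_2\setminus C_1$. It is *computable* if membership can be tested in polynomial time on a real RAM. The input of such a test is a fixed number of reals, so the test makes boundedly many arithmetic operations and comparisons. Hence computable sets are semialgebraic and defined over $\mathbb Q$.

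### 1.1 Results

The main theorem of [5] states that $\mathrm{Recognition}(\mathcal T_C)$ is $\exists\mathbb R$-complete if $C$ is convex, bi-curved, difference-separable, and computable. For $d\geq3$, the only natural examples given there are balls and ellipsoids. The authors ask whether one curved piece is enough, and the search for further shapes is listed as open in [15, CG33]. Our main result needs neither the second curved piece nor separability.

**Theorem 1.** *Let $d\ge2$ and let $C\subset\mathbb R^d$ be a curved semialgebraic convex body. Then $\mathrm{Recognition}(\mathcal T_C)$ is $\exists\mathbb R$-hard. If $C$ is defined over $\mathbb Q$, it is $\exists\mathbb R$-complete.*

This covers half-balls, Reuleaux triangles, and the $\ell_p$-balls for rational $1<p<\infty$. More generally, it covers every semialgebraic convex body that is smooth or strictly convex. In the plane it yields a dichotomy.

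**Theorem 2.** *Let $C\subset\mathbb R^2$ be a semialgebraic convex body defined over $\mathbb Q$. If $C$ is a polygon, then $\mathrm{Recognition}(\mathcal T_C)$ lies in $\mathsf{NP}$. Otherwise it is $\exists\mathbb R$-complete.*

The reduction also works for graphs.

**Theorem 3.** *For $C$ as in Theorem 1, recognizing intersection graphs of translates of $C$ is $\exists\mathbb R$-hard.*

The hardness proof in [5] does not use computability, whereas ours uses semialgebraicity. Some assumption of this kind is necessary once separability is dropped. This follows from a smooth version of a construction of Naszódi and Taschuk [14].

**Proposition 4.** *For $d\ge3$ there is a convex body in $\mathbb R^d$ with $C^\infty$ boundary and positive Gaussian curvature whose translates represent every finite hypergraph.*

*Organization.* Section 2 treats membership and derives Theorem 2. Section 3 introduces the problem we reduce from. Section 4 proves the rigidity theorem, and Section 5 proves Theorems 1 and 3. Proposition 4 is proved in the appendix.

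### 1.2 Related work

*The Existential Theory of the Reals.* The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\mathbb R$; see the compendium [15]. Its classical geometric complete problem is the stretchability of pseudoline arrangements [12,16]. We borrow three ideas from this area. The first is to do arithmetic with points and lines [12,16]. The second is to reach doubly exponential precision by repeated squaring, as in [10]. The third, from Miltzow and Schmiermann [11], is to replace a curved constraint by its Taylor expansion at such a tiny scale.

*Geometric Hypergraphs.* Hardness for halfspaces goes back to Tanenbaum, Goodrich, and Scheinerman [17]. The closest work is [5]. Its journal version also treats homothets of bi-curved sets, again under a separability hypothesis.

*Intersection Graphs of Translates.* Recognition is $\exists\mathbb R$-hard for Euclidean disks and balls [9,10], and it lies in $\mathsf{NP}$ for rational convex polygons [13].

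*Rigidity.* Aamand, Abrahamsen, Knudsen, and Rasmussen [1] use nearly rigid graphs to distinguish planar convex bodies. Balister, Bollobás, Gunderson, Leader, and Walters [3] classify the bijections of a normed space that preserve the integer parts of distances. Like them, we exploit the group generated by extreme points. Our situation differs in that the points of a representation need not be dense, so distant elements might be drawn close together. We exclude this by a sampling argument in the style of Clarkson and Shor [8].

### 1.3 Overview of Proof Techniques

In [5], separability turns a representation into an exact hyperplane arrangement. Without it, we instead force part of the representation to be linear up to a doubly exponentially small error.

First, we attach a grid of constant size to the instance. Some large part of this grid must be drawn almost correctly. To prove this, we show that a random sample of the translates provides local coordinates near most points. If the drawing shortened a long distance, we could move most points far without changing their coordinates by much. This contradicts a volume bound.

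Second, the grid confines the remaining elements to a few small clusters, which interact through the curved piece. A gadget with three elements then squares the diameters of the clusters. We repeat it polynomially often.

Third, inside the resulting tiny clusters, points and translates behave like points and halfplanes, up to a tiny relative error. We show that the halfplane problem stays hard under such errors.

## 2 Membership

**Lemma 5.** *If a semialgebraic convex body $C$ is defined over $\mathbb Q$, then $\mathrm{Recognition}(\mathcal T_C)$ lies in $\exists\mathbb R$. If $C$ is also a polytope, the problem lies in $\mathsf{NP}$.*

*Proof.* Both arguments follow [5]. For the first claim, write the formula for $C$, or its negation, once for each pair of a vertex and a hyperedge.

For the second claim, choose a violated facet inequality for each non-incident pair of a representation. This gives a feasible system of weak and strict linear inequalities over a fixed real number field. By Cramer's rule, it has a solution of polynomial bit size in this field. Such a solution is a certificate. ∎

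*Proof of Theorem 2.* The boundary of $C$ consists of finitely many points and analytic arcs. Unless $C$ is a polygon, some arc has a point of non-zero curvature, so $C$ is curved. Now apply Theorem 1 and Lemma 5. ∎

## 3 Robust Halfplane Patterns

A matrix $\Sigma$ with entries $\pm1$ is *realizable* if there are strictly increasing sequences $(\xi_i)$ and $(\alpha_j)$ and reals $y_i,\beta_j$ such that
$$F_{ij}=y_i+\beta_j+\xi_i\alpha_j$$
has sign $\Sigma_{ij}$ for all $i,j$. It is *$\varepsilon$-realizable* if there are strictly increasing sequences $(\xi_i)$ and $(\alpha_j)$ and an arbitrary real matrix $F$ with $\Sigma_{ij}F_{ij}\ge0$ and
$$1-\varepsilon\le\frac{F_{ij}+F_{i'j'}-F_{ij'}-F_{i'j}}{(\xi_{i'}-\xi_i)(\alpha_{j'}-\alpha_j)}\le1+\varepsilon\qquad(i<i',\ j<j').\tag{1}$$

We use two known results. The problem ETR-INV asks whether equations of the forms $x=1$, $x+y=z$, and $xy=1$ have a solution with all variables in $[1/2,2]$. It is $\exists\mathbb R$-complete [2]. Moreover, a bounded semialgebraic set given by a quantifier-free formula of length $s$, with integer polynomials of bounded degree, lies in the ball of radius $2^{2^{\mathrm{poly}(s)}}$ about the origin [4].

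**Lemma 6.** *From an instance of ETR-INV one can compute in polynomial time a sign matrix $\Sigma$ and a polynomially bounded integer $\nu$ with the following properties. For a yes-instance, $\Sigma$ is realizable. For a no-instance, $\Sigma$ is not $2^{-2^\nu}$-realizable.*

*Proof.* **Step 1: strict inequalities.** All variables are positive. Write the equations and range conditions as inequalities $P\le Q$. Here $P$ and $Q$ are expressions of bounded size, built from variables and $1$ by addition and multiplication.

For a no-instance, compactness shows that the set of $(x,t)$ with $t\ge1$ and all $tP(x)\le(t+1)Q(x)$ is bounded. So for a polynomially bounded $\nu_0$, the system $P\le(1+2^{-2^{\nu_0}})Q$ is infeasible. Let $\nu$ exceed $\nu_0$ by a large constant, put $\varepsilon=2^{-2^\nu}$, and consider the system
$$4\eta_0<1,\qquad \eta_{k+1}<\eta_k^2\quad(0\le k<\nu),\qquad P<(1+\eta_\nu)Q.\tag{2}$$
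It is feasible for a yes-instance.

Say that $X<Y$ holds *approximately* if $X\le\mu Y$ with $\mu=1+O(\varepsilon)$. If (2) holds approximately, then $\mu\eta_0\le1/2$ and $\mu\eta_{k+1}\le(\mu\eta_k)^2$. Hence $\eta_\nu\le\varepsilon$ and $P\le(1+O(\varepsilon))Q$, so we have a yes-instance.

**Step 2: ratios.** For unknowns $\zeta_1<\zeta_2<\cdots$ and a triple $T=(i<j<k)$, let
$$\operatorname{rat}(T)=\frac{\zeta_j-\zeta_i}{\zeta_k-\zeta_j}.$$
We express (2) by comparisons $\operatorname{rat}(T)<\operatorname{rat}(T')$. Each variable is the ratio of its own block of three consecutive unknowns.

In a block of four unknowns with $\operatorname{rat}(123)=x$ and $\operatorname{rat}(234)=y$, we have
$$\operatorname{rat}(134)=(x+1)y,\qquad \operatorname{rat}(124)=\frac{xy}{y+1}.$$
Both functions increase in $x$ and in $y$. So a new block with $\operatorname{rat}(123)>x$, $\operatorname{rat}(234)>y$, and $\operatorname{rat}(134)<z$ expresses $z>(x+1)y$. In the same way we express $z>xy/(y+1)$. With a new variable $u$ we then express:

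- $z>xy$ by $u>xy/(y+1)$ and $z>(y+1)u$;
- $z>x+y$ by $x<uy$ and $z>(u+1)y$;
- $z>1$ by $z<z\cdot z$.

Reversing all inequalities gives the reversed relations.

For each inequality of (2), introduce variables that bound the subexpressions of its left side from above and those of its right side from below. Then compare the two final variables. Every solution of (2) extends to a solution of the comparisons. Each inequality of (2) uses boundedly many comparisons. Therefore, if the comparisons hold approximately, so does (2).

**Step 3: signs.** For $s=\pm1$, let
$$\Gamma_s=\begin{pmatrix}s&-s&-1\\-s&+1&s\\-1&s&-s\end{pmatrix}.$$
For a $3\times3$ matrix $F$, let $\Delta_1$ be the numerator in (1) for rows and columns $1,2$. Let $\Delta_2$ be the one for rows and columns $2,3$. Then
$$\Delta_1-\Delta_2=F_{11}-F_{12}-F_{21}+F_{23}+F_{32}-F_{33}.$$
So the sign pattern $\Gamma_s$ forces $s(\Delta_1-\Delta_2)\ge0$. Let $\omega$ be the product of the ratio of $(\xi_1,\xi_2,\xi_3)$ and the ratio of $(\alpha_1,\alpha_2,\alpha_3)$. Under (1), the pattern $\Gamma_{+1}$ forces $\omega>1$ approximately, and $\Gamma_{-1}$ forces $\omega<1$ approximately.

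Conversely, let $\xi$ and $\alpha$ satisfy $s(\omega-1)>0$. The entries $11,12,21,23,32$ form a spanning tree on the rows and columns. So we can choose $y$ and $\beta$ to give these entries arbitrary values. If all five are zero, then $F_{22}>0$, $F_{13}<0$, $F_{31}<0$, and $F_{33}=\Delta_2-\Delta_1$ has sign $-s$. A small perturbation realizes $\Gamma_s$.

Now we assemble $\Sigma$. Each row is a *left copy* or a *right copy* of an unknown $\zeta_i$. Rows are sorted by $i$, with left copies before right copies. Columns are organized in the same way, using a second sequence of unknowns. This sequence has one block $U$ of three unknowns for each comparison. For the comparison $\operatorname{rat}(T)<\operatorname{rat}(T')$ we create two submatrices on new rows and columns:

- $\Gamma_{-1}$ on a left, a right, and a left copy of the three members of $T$, and likewise of $U$;
- $\Gamma_{+1}$ on a right, a left, and a right copy of the three members of $T'$, and likewise of $U$.

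Number all these submatrices. A row of submatrix $g$ and a column of submatrix $g'\ne g$ receive the sign of $g-g'$.

Given a solution of the comparisons, choose each $U$ with
$$\operatorname{rat}(T)\operatorname{rat}(U)<1<\operatorname{rat}(T')\operatorname{rat}(U).$$
Place all copies close to their unknowns and realize each submatrix. In submatrix $g$, add $Mg$ to each $y_i$ and subtract it from each $\beta_j$. For large $M$, this realizes $\Sigma$.

Given an $\varepsilon$-realization, choose increasing values for the unknowns, each between its left and right copies. Passing to the copies (left, right, left) increases a ratio, and passing to (right, left, right) decreases it. So both displayed inequalities hold approximately, and hence so does $\operatorname{rat}(T)<\operatorname{rat}(T')$. ∎

## 4 Rigidity of Grids

From now on, $C$ is a curved semialgebraic convex body. We may assume that it contains the Euclidean unit ball. We use standard facts on semialgebraic sets [6]. In particular, their connected components are path-connected, and the number of components is bounded within a semialgebraic family.

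### 4.1 Notation and Statement

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm with unit ball $C-C$. Let
$$f(y)=\min\{t\ge0: y\in tC\}-1.$$
This function is convex and $1$-Lipschitz, and $C=\{f\le0\}$.

A point $c\in\partial C$ is *smooth* if $f$ is $C^\infty$ near $c$. The other boundary points lie in a semialgebraic set of dimension at most $d-2$. For smooth $c$, put $n_c=\nabla f(c)$. Then $|n_c|\le1$ and $\langle n_c,c\rangle=1$. If $c'\in\partial C$, $|c-c'|\le1/2$, and $|t|\le1$, then
$$\tfrac12\le\langle n_c,c'\rangle\le1,\qquad |f(c+tc')-t|\le|t|/2.\tag{3}$$

**Lemma 7.** *Both $\partial C$ and $\partial(C-C)$ contain an open smooth piece of positive Gaussian curvature.*

*Proof.* Let $c$ witness that $C$ is curved. Every direction close to the normal at $c$ is maximized only near $c$. So the Gauss map of a neighborhood of $c$ covers an open set. This map is semialgebraic, so the image of the non-smooth points has dimension at most $d-2$. By Sard's theorem, it has full rank at some smooth point.

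The support function $h_C$ is therefore smooth, with Hessian of rank $d-1$, on an open set. The function $\ell\mapsto h_C(-\ell)$ is convex, and it is smooth on a dense open set. Their sum is the support function of $C-C$. It has Hessian of rank $d-1$ on an open set, which gives the second piece. ∎

Fix a small closed disk $S\subset\partial C$ in such a piece, with center $c_0$ and diameter at most $1/2$. Its points are exposed, and we may assume that their normals are pairwise non-parallel. The maps $(c,c')\mapsto c\pm c'$ on $S\times S$ are then submersions off the diagonal. This has two consequences:

- For independent uniform $c,c'\in S$, the vectors $c\pm c'$ have absolutely continuous distributions.
- The set $S-S+S-S$ is a neighborhood of $0$.

It is convenient to treat vertices and hyperedges alike. We call them the *elements* of *side* $0$ and *side* $1$, and we write the translate for $e$ as $C-\Phi(e)$. A representation is then a map $\Phi$ from the elements to $\mathbb R^d$ such that, for $a,b$ on opposite sides,
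$$a\text{ and }b\text{ are incident}\iff\Phi(a)+\Phi(b)\in C.$$
Repeated hyperedges are allowed, since they do not affect representability. Suppose $L$ is linear and $LC+g_0+g_1=C$. Applying $q\mapsto Lq+g_i$ on side $i$ gives another representation, which we call *equivalent*.

The *grid* $G(w,N)$ has a copy of $[-w,w]^d\cap\frac1N\mathbb Z^d$ on each side. Two elements $a,b$ on opposite sides are incident if and only if $a+b\in C$. A *position* is a point of $\mathbb R^d$ together with a side.

**Theorem 8 (Rigidity).** *For all $A,\delta>0$ there are $w$ and $N$ with the following property. Every representation of $G(w,N)$ is equivalent to a representation $\Phi$ for which some $x\in[-w,w]^d$ satisfies the following. Let $a$ be a position on side $i$ with $|a-(-1)^ix|\le A$. Let $q\in\mathbb R^d$ satisfy $q+\Phi(b)\in C$ for all elements $b$ of the other side with $a+b\in C$. Then $|q-a|\le\delta$.*

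We extend a representation of the grid to positions by rounding down to the grid. If $\|x-y\|\le1-2\sqrt d/N$, then the roundings of $x$ and $y$ are incident with a common element. Subdividing a segment gives
$$\|\Phi(x)-\Phi(y)\|\le(1+O(1/N))\|x-y\|+1.\tag{4}$$
Here $x$ and $y$ are on the same side and farther than $\operatorname{diam}C+1$ from the boundary of the cube.

We call $\Phi$ *generic* if no sum $\Phi(a)+\Phi(b)$ of opposite elements lies on $\partial C$, and the boundaries $\partial C-\Phi(b)$ satisfy three conditions:

- At most $d$ boundaries of one side pass through any point.
- At most $d-1$ of them pass through any point with a rational coordinate.
- If $q+s\in\partial C$, then the boundaries of side $1$ through $q$ and those of side $0$ through $s$ number at most $2d-1$ in total.

Every representation has arbitrarily close generic ones. Scaling by a factor slightly below $1$ moves all sums off $\partial C$, after which we may perturb freely. Moreover, $k+1$ translates of $\partial C$ meet in a point of a given $k$-dimensional semialgebraic set only for a set of translation vectors of dimension at most $k+(k+1)(d-1)<(k+1)d$.

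### 4.2 A Sampling Lemma

Let $M,A_1,\dots,A_m$ be semialgebraic subsets of a Euclidean space, and let $T$ be a non-empty set of points in that space. For $R\subseteq[m]$, the *pattern* of a point $q$ is $\pi(q)=\{i\in R:q\in A_i\}$. Its *defect* is the least Hamming distance from $\pi(q)$ to the pattern of a point of $T$.

**Lemma 9.** *Suppose that no point of $M$ lies on more than $k$ of the boundaries $\partial A_i$, and that each set $M_I=M\cap\bigcap_{i\in I}\partial A_i$ has at most $\Delta$ components. Put $\kappa=2^k(k+1)\Delta$. Let $R$ contain each index independently with probability $p\ge1/m$.*

*(a) The expected number of patterns of points of $M$ is at most $\kappa(pm)^k$.*

*(b) Let $\beta(p)$ be the expected number of these patterns with defect in $(k,K]$. Then $\sum_p\beta(p)/(pm)^k\le2^K\kappa$, where $p$ ranges over the powers of two in $[1/m,1]$.*

*Proof.* Fix a base point in each component of each $M_I$. Given $R$ and $q\in M$, let $I$ be the set of $i\in R$ with $q\in\partial A_i$. Walk inside $M_I$ towards the base point of the current component. On first meeting a further boundary with index in $R$, enlarge $I$ and start again.

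The walk ends at a base point $o$ of some $M_I$ with $I\subseteq R$ and $|I|\le k$. The patterns of $q$ and $o$ agree outside $I$. So each pair $(I,o)$ accounts for at most $2^k$ patterns, and only if $I\subseteq R$. There are at most $\Delta m^j$ pairs with $|I|=j$. This proves (a).

If $q$ has defect in $(k,K]$, then $o$ has defect in $[1,K]$ with respect to $R\setminus I$. The latter event is independent of the event $I\subseteq R$. Let $g(p)$ be the probability that $o$ has positive defect with respect to $R\setminus I$.

Now delete each sampled index with probability $1/2$. A defect of zero stays zero, and a defect in $[1,K]$ becomes zero with probability at least $2^{-K}$. So the probability of a defect in $[1,K]$ is at most $2^K(g(p)-g(p/2))$. Thus $(I,o)$ contributes at most
$$2^{k+K}m^{-|I|}\bigl(g(p)-g(p/2)\bigr)$$
to $\beta(p)/(pm)^k$. The sum over $p$ telescopes, and summing over $(I,o)$ proves (b). ∎

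### 4.3 Local Coordinates

A *flag* is a pair $(a,c)$ of a position $a$ and a point $c\in\partial C$. It links $a$ to the position $c-a$ on the other side. We measure positions by volume, and flags by volume times surface area.

The next lemma provides a scale $\sigma$ and, for each side, a partial map $\lambda$ from $\mathbb R^d$ to the grid elements of that side. One should think of $\lambda$ as a local inverse of $\Phi$. Given these, we put
$$u(x,z)=\frac{\lambda(\Phi(x)+z)-x}{\sigma},\qquad D_t(x)=\sup_{|z|\le t}|u(x,z)|,$$
where an undefined value counts as infinite.

**Lemma 10.** *Let $B$ be a ball, let $w$ be large in terms of $B$, and let $\rho\ge3$ and $\varepsilon>0$. There is $\eta_0>0$ such that the following holds for all large $N$ and all generic representations $\Phi$ of $G(w,N)$.*

*There are a scale $\sigma\in[10\sqrt d/N,\varepsilon]$, maps $\lambda$, a number $t_0>0$, and sets of* regular *positions and flags. The irregular positions in $B$ and the irregular flags in $B\times\partial C$ have measure at most $\varepsilon$. If $(a,c)$ is regular, then $c$ is smooth, and $a$ and $c-a$ are regular. Moreover:*

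*(i) If $a$ is regular and $|x-a|\le\eta_0$, then $|\Phi(x)-\Phi(a)|\le\varepsilon$.*

*(ii) Let $a$ be regular and $|x-a|\le\rho\sigma$. Then $D_{t_0}(x)\le2$. If $2\le r\le\rho-1$ and $D_t(x)>r$, then $r<|u(x,z)|\le r+1$ for some $|z|\le t$.*

*(iii) Let $(a,c)$ be regular. Let $x$ and $y$ be within $\rho\sigma$ of $a$ and $c-a$, respectively, and write $x+y=c+\sigma e$. Suppose that $u=u(x,z)$ and $u'=u(y,z')$ have length at most $\rho$. Then*
$$\begin{aligned}\Phi(x)+\Phi(y)+z+z'\in C&\implies\langle n_c,e+u+u'\rangle\le3,\\ \Phi(x)+\Phi(y)+z+z'\notin C&\implies\langle n_c,e+u+u'\rangle\ge-3.\end{aligned}$$

*Proof.* Let $B'$ be a ball containing all $a$ and $c-a$ in question, with a margin of $1$. Sample each element independently with probability $p$. Let $n$ be the expected sample size on one side, and put $\sigma=h/n$. We choose $h$, $p$, and a further integer $K$ below.

Fix a side. For a point $q$, let $\pi(q)$ be the set of sampled elements $b$ of the other side with $q+\Phi(b)\in C$. For a position $x$, let $\pi_0(x)$ be the set of those with $x+b\in C$. For an element $x$ we have $\pi(\Phi(x))=\pi_0(x)$.

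Measure defects against the images of the elements of our side. If $q$ has defect at most $d$, let $\lambda(q)$ be an element with nearest pattern, chosen as a function of $\pi(q)$.

A pair $(q,s)$, with one point for each side, has the pattern $(\pi(q),\pi(s))$. Its *in-defect* is measured against the images of incident pairs of elements. Its *out-defect* is measured against the images of non-incident pairs.

Cut $\mathbb R^d$ into cubes of diameter at most $\varepsilon$ by rational axis-parallel hyperplanes. Those meeting the convex hull of $\Phi(B')$ are called *walls*. By (4), their number is bounded independently of $\Phi$ and $N$.

**Marks.** We mark the following elements and pairs.

1. For each pattern of a point with defect in $(d,2d]$, we mark one element with nearest pattern.
2. For each pattern of a point $q$ on a wall, we mark $\lambda(q)$ if it is defined.
3. Consider each pattern of a pair with $q+s\in\partial C$ whose in-defect or out-defect lies in $(2d-1,2d+2K]$. We mark $(\lambda(q),\lambda(s))$ if it is defined.

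**Regularity.** Put $U_a=B(a,3\rho\sigma)$. A position $a$ is regular if:

- (R1) $|\pi_0(x)\setminus\pi_0(y)|>4d$ whenever $x\in U_a$ and $|x-y|\ge\sigma$;
- (R2) at most $K$ sampled boundaries $\partial C-b$ meet $U_a$;
- (R3) no sampled boundary $\partial C-b$ meets $B(a,2\eta_0)$;
- (R4) $U_a$ contains no marked element.

A flag $(a,c)$ is regular if $a$ and $c-a$ are regular, $U_a\times U_{c-a}$ contains no marked pair, $c$ is smooth, and
$$|f(c+\sigma v)-\sigma\langle n_c,v\rangle|\le\sigma\quad\text{for all }|v|\le4\rho.\tag{5}$$

**Choice of parameters.** We make each condition fail on a set of arbitrarily small expected measure. The number $N$ is chosen last, so we may count grid points by volume.

By convexity, it suffices to check (R1) for $|x-y|=\sigma$. Take a $\gamma\sigma$-net of $B(a,4\rho\sigma)$, where $\gamma$ is a small constant. Let $x',y'$ be net points at distance between $\sigma/2$ and $2\sigma$. The set of $b$ with $f(x'+b)<-\gamma\sigma$ and $f(y'+b)>\gamma\sigma$ has volume $\Omega(\sigma)$. So it contains $\Omega(h)$ sampled elements in expectation. There are $O(\rho^{2d})$ pairs of net points. Hence (R1) fails with small probability once $h$ is large.

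The expected number of boundaries in (R2) is $O(\rho h)$. Choose $K$ by Markov's inequality.

Next, consider $J$ consecutive powers of two for $p$, with $n_0\le n\le2^Jn_0$. Apply Lemma 9(b) with $k=d$ to the marks of type 1 and with $k=2d-1$ to those of type 3. For one of these values of $p$, their expected numbers are $O(n^d/J)$ and $O(n^{2d-1}/J)$. By Lemma 9(a), the expected number of marks of type 2 is $O(n^{d-1})$.

A marked element spoils positions of measure $O((\rho h/n)^d)$. A marked pair spoils flags of measure $O((\rho h/n)^{2d-1})$. The total is small when $J$ and $n_0$ are large. A large $n_0$ also makes $\sigma$ small, so Taylor's theorem gives (5) outside a small part of $\partial C$.

Finally, (R3) fails with probability $O(\eta_02^Jn_0)$, which determines $\eta_0$. Fix a sample for which the irregular sets have measure at most $\varepsilon$.

**Two observations.** Let $a$ be regular and let $x$ be an element in $B(a,2\rho\sigma)$.

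(O1) *Suppose $|\pi_0(x)\setminus\pi(q)|\le2d$. Then every element whose pattern is within $2d$ of $\pi(q)$ lies within $\sigma$ of $x$. If moreover $q$ has defect at most $2d$, then its defect is at most $d$, it lies on no wall, and $|\lambda(q)-x|<\sigma$.*

The first statement follows from (R1), and the second then follows from (R4).

(O2) *Suppose $|\pi_0(x)\setminus\pi(q)|\le d$. Then every point $q'$ of the segment from $\Phi(x)$ to $q$ satisfies $|\pi_0(x)\setminus\pi(q')|\le d$ and has defect at most $d$.*

The first part holds because the translates are convex. By genericity, any segment can be subdivided so that consecutive patterns differ in at most $d$ places. The defect is zero at $\Phi(x)$, and by (O1) it never enters $(d,2d]$. This proves the second part.

**Proof of (i).** By (R3), the roundings of $x$ and $a$ have the same pattern. By (O2) and (O1), the segment between their images meets no wall.

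**Proof of (ii).** By genericity, $\pi$ is constant near the image of each element. Together with (O1), this gives $D_{t_0}(x)\le2$ for small $t_0$.

If $D_t(x)>r$, walk along a subdivided segment from $\Phi(x)$ to a point witnessing this. As long as $|u|\le r$, apply (O1) to the current value of $\lambda$ and the next point. It shows that $u$ stays defined and changes by less than $1$. Stop when $|u|$ first exceeds $r$.

**Proof of (iii).** Put $q=\Phi(x)+z$ and $s=\Phi(y)+z'$, and assume $q+s\in C$. By (5), it suffices to show $f(\lambda(q)+\lambda(s))\le2\sigma$. This is clear if $\lambda(q)$ and $\lambda(s)$ are incident.

Otherwise, the segment from $(\Phi(\lambda(q)),\Phi(\lambda(s)))$ to $(q,s)$ contains a pair with $q'+s'\in\partial C$. By (O2) and (O1), the pair $(\lambda(q'),\lambda(s'))$ is defined and lies in $U_a\times U_{c-a}$. This product contains an incident pair of elements. So by (R2), the in-defect of $(q',s')$ is at most $2d+2K$.

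The product contains no marked pair, so the in-defect is in fact at most $2d-1$. By (O1), an incident pair attaining it lies within $\sigma$ of $(\lambda(q),\lambda(s))$ in both coordinates. The bound follows. The case $q+s\notin C$ is the same, with the out-defect. ∎

### 4.4 There Are No Shortcuts

Lemma 10 controls only typical smooth boundary points. The point opposite to our curved piece may be a corner. The next lemma lets us replace a corner by five smooth points. A *limit normal* at $c\in\partial C$ is a limit of $n_{c'}$ along smooth points $c'\to c$.

**Lemma 11.** *Let $n$ be a limit normal at $c$, and let $\eta>0$. There are random smooth points $c_1,\dots,c_5$, each with an absolutely continuous distribution on $\partial C$, such that*
$$|c_i-c|<\eta,\qquad|n_{c_i}-n|<\eta,\qquad c_1-c_2+c_3-c_4+c_5=c.$$

*Proof.* We may assume that $\eta$ is small. Let $U$ be the open set of smooth points satisfying the first two conditions. Its closure contains $c$.

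If $U$ has points $c',c''$ with non-parallel normals, put $W=\mathbb R^d$. Otherwise $U$ is an open subset of the hyperplane $c+n^\perp$. In that case put $W=n^\perp$ and take any $c',c''\in U$.

Near $(c',c',c'',c'')$, the map $(c_2,\dots,c_5)\mapsto c_2-c_3+c_4-c_5$ is a submersion to $W$. It remains one if any single argument is held fixed. So it attains the value $c_1-c$ for all $c_1\in U$ close to $c$. The solutions $(c_1,\dots,c_5)$ form a manifold whose projection to each factor is a submersion. Take a smooth probability measure on this manifold. ∎

**Lemma 12.** *Let $\ell_1,\dots,\ell_d$ be linearly independent, let $k_i$ maximize $\langle\ell_i,\cdot\rangle$ on $C-C$, and let $m\ge3$ be an integer. There is $w$ such that, for all large $N$, no representation of $G(w,N)$ satisfies*
$$\|\Phi(x)-\Phi(y)\|<m-2\tag{6}$$
*for all positions $x,y$ on side $0$ with $|x|\le1$ and $y-x$ within distance $1$ of some $\pm mk_i$.*

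*Proof.* Suppose $\Phi$ satisfies (6). We may assume that it is generic. Let $B_0$ be the unit ball on side $0$. All other balls in this proof are centered at $0$ and taken on both sides.

We apply Lemma 10 with a ball $B$ containing all positions used below. The parameters $\rho$, $\varepsilon$, and $N$ are chosen last, in this order. In particular, $\rho$ is large compared with every threshold $r$ that we use. *Almost all* means outside a set whose measure tends to $0$ with $\varepsilon$, uniformly in $\Phi$, $N$, and $t$. Note that rounding does not change whether $x+y\in C$ if $|f(x+y)|\ge\sigma/2$.

We prove three claims about $D_t$.

**Claim 1 (doubling).** *There is $\kappa_1\geq1$, depending only on $C$, with the following property. Let $r\ge2$. If $D_t\le r$ on almost all of $B(0,R+\operatorname{diam}C+1)$, then $D_{2t}\le\kappa_1r$ on almost all of $B(0,R)$.*

Choose open sets $S_1,\dots,S_d\subset S$ and $\theta\in(0,1)$ such that $\max_i|\langle n_{c_i},u\rangle|\ge\theta|u|$ for all $c_i\in S_i$ and all $u$. Put $\kappa_1=7/\theta$ and $h=2r+4$.

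For almost all $a\in B(0,R)$ we can choose $c_i\in S_i$ with two properties. The flags $(a,c_i)$ are regular, and $D_t\le r$ holds at $a$ and at the positions $b_i^\pm=(1\pm h\sigma)c_i-a$.

Suppose $D_{2t}(a)>\kappa_1r$. By (ii), there is $|z|\le t$ with $\kappa_1r<|u(a,2z)|\le\kappa_1r+1$. Apply (iii) to $a$ and $b_i^-$ with the shifts $(z,z)$. Since $-h+2r<-3$, we get $\Phi(a)+\Phi(b_i^-)+2z\in C$. Now apply (iii) with the shifts $(2z,0)$. This gives $\langle n_{c_i},u(a,2z)\rangle\le h+5\le7r$.

In the same way, $b_i^+$ gives the lower bound $-7r$. Hence $|u(a,2z)|\le\kappa_1r$, a contradiction.

**Claim 2 (spreading).** *For each ball $B_2$ there are $p_0>0$ and $\kappa_2\ge1$, depending only on $C$ and $B_2$, such that almost all $a\in B_2$ have the following property for all $t$. If $r\ge5$ and $D_t(a)>\kappa_2r$, then $D_t>r$ on at least a $p_0$-fraction of $B_0$.*

Consider the random walk $\bar a_0=a$, $\bar a_i=c_i-\bar a_{i-1}$, with independent uniform $c_i\in S$. Recall that $S-S+S-S$ is a neighborhood of $0$. So there are $p_1>0$ and $k$ such that $\bar a_k\in\frac12B_0$ with probability at least $3p_1$, for every $a\in B_2$. The parity of $k$ depends on the side of $a$, and we treat the two sides separately.

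Since $S$ has positive curvature, there is $\theta\in(0,1)$ with
$$\Pr\bigl[|\langle n_{c_i},u\rangle|<\theta|u|\bigr]\le p_1/k\quad\text{for every fixed }u.$$
Put $\kappa_2=(2/\theta)^k$ and $r_i=(\theta/2)^i\kappa_2r$. For almost all $a$, the position $a$ is regular and the walk uses an irregular flag with probability at most $p_1$. Fix such an $a$ with $D_t(a)>r_0$.

Starting from $a_0=a$, we construct positions $a_i$ near $\bar a_i$ with $D_t(a_i)>r_i$. By (ii), choose $|z|\le t$ such that $u=u(a_{i-1},z)$ has length in $(r_{i-1},r_{i-1}+1]$. Then reveal $c_i$. Give up if the flag $(\bar a_{i-1},c_i)$ is irregular or $|\langle n_{c_i},u\rangle|<\theta|u|$.

If $\langle n_{c_i},u\rangle>0$, put $a_i=c_i-\sigma c_0-a_{i-1}$. By (3), we have $\Phi(a_{i-1})+\Phi(a_i)\in C$. If $D_t(a_i)\le r_i$, then (iii) with the shifts $(z,-z)$ would give $-1+2r_i-r_i\le3$. This is false because $r_i\ge5$. If $\langle n_{c_i},u\rangle<0$, put $a_i=c_i+\sigma c_0-a_{i-1}$ and use the second implication of (iii).

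With probability at least $p_1$, we never give up and $\bar a_k\in\frac12B_0$. Then $a_k$ lies in $Z=\{x\in B_0:D_t(x)>r\}$. The difference $a_k-\bar a_k$ takes at most $2k+1$ values. So $\bar a_k$ lies in a fixed translate of $Z$ with probability at least $p_1/(2k+1)$. Up to translation, $\bar a_k$ has a fixed absolutely continuous distribution. This bounds the volume of $Z$ from below.

**Claim 3 (improvement).** *There are a ball $B_1\supseteq B_0$ and $\kappa_3\ge1$, depending only on $C$, $m$, and the $\ell_i$, such that the following holds for every $p_0>0$ and all sufficiently small $\eta>0$. If $t\le1$ and $D_{\kappa_3t}\le r$ on almost all of $B_1$, then $D_t>\kappa_3(\eta r+1)$ on less than a $p_0$-fraction of $B_0$.*

This is the only place where we use (6). Let $(\ell,k)$ be one of the $2d$ pairs $\pm(\ell_i,k_i)$. Write $k=c^+-c^-$, where $c^\pm$ maximizes $\pm\langle\ell,\cdot\rangle$ on $C$.

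The vector $\ell/\langle\ell,c^\pm\rangle$ is a subgradient of $f$ at $c^\pm$. The subdifferential of a convex function is the convex hull of the limits of its gradients, even if a null set is avoided [7, Theorem 2.5.1]. So this vector is a convex combination of finitely many limit normals at $c^\pm$. Fix these limit normals.

*The chain.* Choose $a_0\in B_0$ uniformly at random. For $j=1,\dots,2m$, put $a_j=(1-5\sigma)c-a_{j-1}$, where $c=c^+$ for odd $j$ and $c=c^-$ for even $j$. Then $a_{2m}=a_0-(1-5\sigma)mk$.

For each $j$ and each fixed limit normal $n$ at the corresponding $c$, draw $c_1,\dots,c_5$ from Lemma 11, independently of $a_0$. Define a *detour* by
$$v_0=a_{j-1},\qquad v_{i-1}+v_i=c_i+(-1)^i\sigma c\quad(1\le i\le5).$$
Then $v_5=a_j$ and $|v_4-v_0|\le2\eta$. By (3), the sum $\Phi(v_{i-1})+\Phi(v_i)$ lies in $C$ exactly for odd $i$.

Use the same $a_0$ for all $2d$ chains, and let $B_1$ contain all these positions. Conditioned on the points drawn from Lemma 11, each position is uniform in a unit ball. So with probability tending to $1$ as $\varepsilon\to0$, all flags $(v_{i-1},c_i)$ are regular, and all positions are regular and satisfy $D_{\kappa_3t}\le r$.

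We also need
$$|\Phi(v_4)-\Phi(v_0)|\le1/m\tag{7}$$
for every detour. For this we apply Lemma 10(i) separately, with a tolerance depending only on $d$, $m$, and $p_0$. We require $2\eta$ to be smaller than the resulting $\eta_0$. Then (7) fails somewhere with probability at most $p_0/2$. Hence, outside a fraction of $B_0$ smaller than $p_0$, every $a_0$ has detours with all these properties. Fix such an $a_0$.

*The motion.* Let $0<|\zeta|\le t$ and $\tau=\|\zeta\|\le1$. We move $\Phi(a_0)$ by $\zeta$ while keeping $\Phi(a_{2m})$ fixed. Put $y_j=\Phi(a_{j-1})+\Phi(a_j)\in C$ and
$$Y=\sum_j(-1)^{j-1}y_j=\Phi(a_0)-\Phi(a_{2m}).$$
By (6), we have $\|Y+\zeta/\tau\|\le m-1$. So $Y+\zeta/\tau=m(o^+-o^-)$ for some $o^\pm\in(1-1/m)C$. Define
$$z_0=\zeta,\qquad z_{j-1}+z_j=\tau(o-y_j),$$
with $o=o^+$ for odd $j$ and $o=o^-$ for even $j$. Taking the alternating sum gives $z_{2m}=0$. Also $|z_j|\le(1+2m\operatorname{diam}C)\,t$, which is at most $\kappa_3t$ for large $\kappa_3$.

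On a detour from $a_{j-1}$ to $a_j$, shift $\Phi(v_i)$ by $(-1)^iz_{j-1}$ for $i\le4$, and shift $\Phi(v_5)$ by $z_j$. The first four sums do not change. The last sum, $y=\Phi(v_4)+\Phi(v_5)\in C$, becomes
$$y+\tau(o-y_j)=(1-\tau)y+\tau\bigl(o+(y-y_j)\bigr).$$
This point lies in $C$, because $|y-y_j|\le1/m$ by (7).

*The estimate.* Let $u_i$ be the value of $u$ at $v_i$ under its shift. By (iii) and (3),
$$(-1)^{i-1}\langle n_{c_i},u_{i-1}+u_i\rangle\le4.$$
Replacing $n_{c_i}$ by $n$ costs at most $2\eta r$. Summing over $i$ gives
$$\langle n,\,u(a_{j-1},z_{j-1})+u(a_j,z_j)\rangle\le20+10\eta r.$$
Taking the convex combination of the limit normals, we obtain
$$(-1)^{j-1}\langle\ell,\,u(a_{j-1},z_{j-1})+u(a_j,z_j)\rangle\le O(\eta r+1).$$
The sum over $j$ telescopes, and $|u(a_{2m},0)|\le2$. So $\langle\ell,u(a_0,\zeta)\rangle\le O(\eta r+1)$, with a constant independent of $\eta$. This holds for all $\ell=\pm\ell_i$, which proves the claim.

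**Conclusion.** We fix the constants in the following order. Take $B_1$ and $\kappa_3$ from Claim 3, and choose $J$ with $2^J\ge2\kappa_3$. Obtain $B_2$ by increasing the radius of $B_1$ by $J(\operatorname{diam}C+1)$. Take $p_0$ and $\kappa_2$ from Claim 2. This determines $B$ and $w$. Choose $\eta$ small enough for Claim 3 and such that $2\eta\kappa_1^J\kappa_2\kappa_3\le1$. Put $r=10\kappa_2\kappa_3$.

Let $X\subseteq B_2$ be the set of regular positions provided by Claim 2. It does not depend on $t$. By (ii), we have $D_t\le r$ on $X$ for small $t$. Suppose this holds for some $t\le1/2$.

Applying Claim 1 $J$ times gives $D_{2\kappa_3t}\le\kappa_1^Jr$ on almost all of $B_1$. By Claim 3,
$$D_{2t}\le\kappa_3(\eta\kappa_1^Jr+1)\le r/\kappa_2$$
outside a fraction of $B_0$ smaller than $p_0$. By Claim 2, we have $D_{2t}\le r$ on $X$. By induction, $D_1\le r$ on $X$.

Hence positions of $X\cap B_0$ at distance more than $2r\sigma$ have disjoint unit balls around their images. The set $X\cap B_0$ contains $\Omega((r\sigma)^{-d})$ positions that are pairwise this far apart. But $\Phi(B_0)$ has bounded diameter by (4). Since $\sigma\le\varepsilon$, this is a contradiction for small $\varepsilon$. ∎

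### 4.5 Proof of Theorem 8

Suppose the theorem fails for some $A$ and $\delta$. For each $j$, let $\Phi_j$ be a representation of $G(j,j)$ that violates it. We write $\Phi^0_j$ and $\Phi^1_j$ for the two sides, and we pass to subsequences freely.

**A linear approximation.** By (4), the maps $\Phi^0_j-\Phi^0_j(0)$ converge on $\mathbb Z^d$ to a map $\phi$. Along some sequence $t\to\infty$, the maps $x\mapsto\phi(\lfloor tx\rfloor)/t$ converge locally uniformly to a map that is $1$-Lipschitz for $\|\cdot\|$. By Rademacher's theorem, this map has a derivative $L$ at some point, and $\|Ly\|\le\|y\|$ for all $y$.

Consequently, for each $\gamma>0$ there are arbitrarily large $R$ and points $x_0\in\mathbb Z^d$ such that, for all large $j$,
$$|\Phi^0_j(x)-\Phi^0_j(x_0)-L(x-x_0)|\le\gamma R\qquad(|x-x_0|\le R).\tag{8}$$

**The map $L$ preserves volume.** Suppose $\|Lk\|<1$ for an exposed point $k$ of $C-C$. Choose linearly independent $\ell_1,\dots,\ell_d$ close to a vector exposing $k$. Their maximizers $k_i$ are close to $k$, so $\|Lk_i\|<1$.

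Take $\gamma$ small, $R$ large, and $m=\lfloor R/(2\operatorname{diam}C)\rfloor$. Recenter side $0$ at $x_0$ and side $1$ at $-x_0$. Then (8) implies (6), which contradicts Lemma 12 for large $j$. So $\|Lk\|=1$ for all exposed $k$.

Let $P$ be the interior, within $\partial(C-C)$, of the set of exposed points. It is non-empty by Lemma 7. Any linear map $L'$ that preserves the norm on $P$ is invertible. Indeed, it preserves the norm on the open cone over $P$. If $L'y=0$, then $\|k+\tau y\|=1$ for $k\in P$ and small $|\tau|$, which forces $y=0$.

Thus $L$ is invertible, and $L(C-C)$ coincides with $C-C$ near each point of $L(P)$. It follows that $L(P)\subseteq P$. So all powers of $L$ preserve the norm on $P$. These powers are bounded, and any limit point of them is invertible. Hence $|\det L|=1$.

**Averaging.** Apply (8) with $\gamma_j\to0$ and $R_j\to\infty$ slowly. Let $x$ be uniform in a cube of side $R_j/\sqrt d$ centered at the corresponding $x_0$. Put
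$$Y_j(v)=\Phi^0_j(x+v)+\Phi^1_j(-x),\qquad s_j=1-2\sqrt d/j.$$
Then $Y_j(s_jc)\in C$ for all $c\in C$. We may assume that $\mathbb E\,Y_j(0)$ converges to some $g$.

A bounded shift changes only an $O(1/R_j)$-fraction of the cube. So (8) gives $\mathbb E\,Y_j(v)\to Lv+g$, uniformly for bounded $v$. Hence $LC+g\subseteq C$, and equality holds because $L$ preserves volume. Passing to equivalent representations, we may assume $\mathbb E\,Y_j(v)\to v$.

If $c$ is an exposed point of $C$, then random points of $C$ whose means tend to $c$ converge to $c$ in probability. So $Y_j(s_jc)\to c$ in probability for each $c\in S$. This remains true after a bounded shift of $x$.

Every $v\in\mathbb R^d$ is a finite sum of vectors in $S-S$. Adding and subtracting the corresponding limits gives
$$\Phi^0_j(x+s_jv)-\Phi^0_j(x)\to v,\qquad\Phi^1_j(-x+s_jv)+\Phi^0_j(x)\to v$$
in probability.

Let $\delta'$ be small, and apply this to a fine finite net of $B(0,A+\operatorname{diam}C+1)$. For large $j$, some $x$ makes all errors small. Translate the two sides in opposite directions so that $\Phi^0_j(x)=x$. On side $i$, the elements $b$ with $|\Phi_j(b)-b|\le\delta'$ are then $2\delta'$-dense in the ball of radius $A+\operatorname{diam}C$ about $(-1)^ix$.

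Now let $a$ and $q$ be as in the theorem. Let $c$ maximize $\langle q-a,\cdot\rangle$ on $C$. Choose such an element $b$ within $2\delta'$ of $(1-2\delta')c-a$. Then $a+b\in C$, and therefore
$$q+\Phi_j(b)=c+(q-a)+O(\delta')$$
lies in $C$. By the choice of $c$, we get $|q-a|=O(\delta')$. For small $\delta'$, this contradicts the choice of $\Phi_j$. ∎

## 5 Hardness for Curved Bodies – Proof of Theorems 1 and 3

Let $\Sigma$ and $\nu$ be given by Lemma 6. We build a hypergraph $H$ from a grid and a constant number of copies of one gadget. Several choices below depend only on $C$. The reduction needs only their finitely many combinatorial consequences, which we hard-wire.

### 5.1 The Construction

**Sites.** Choose $c_1,\dots,c_{2d-1}$ in the interior of $S$. The *sites* are the positions
$$a_I=\sum_{i\in I}c_i\quad(|I|=d)\text{ on side }0,\qquad b_J=-\sum_{i\in J}c_i\quad(|J|=d-1)\text{ on side }1.$$
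We call $a_I$ and $b_J$ *neighbors* if $J\subset I$. Each site has $d$ neighbors, and its sums with them are $d$ distinct points $c_i$. For almost every choice of the $c_i$, any $d$ of their normals are independent, and no sum of opposite non-neighbors lies on $\partial C$.

Single out the neighbors $a^*=a_{\{1,\dots,d\}}$ and $b^*=b_{\{2,\dots,d\}}$, whose sum is $c_1$. The neighbors of $a^*$ are the sites $c_i-a^*$ for $i\le d$. Those of $b^*$ are the sites $c_i'-b^*$, where $c'_1=c_1$ and $c'_i=c_{d-1+i}$ for $2\le i\le d$.

Let $v$ be the unit vector orthogonal to $n_{c_1},\dots,n_{c_{d-1}}$ with $\langle n_{c_d},v\rangle>0$. Define $v'$ in the same way from the $c'_i$. The Hessian $Q$ of $f$ at $c_1$ is positive definite on $n_{c_1}^\perp$. We choose each $c'_i$ so close to $c_i$ that $Q(v,v')>0$.

Every gadget element has a site as its *home*. The gadget consists of a sequence of modules, followed by a core.

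**Modules.** Let $(a,b)$ be an ordered pair of neighbors, where $a$ may be on either side. A *module* for $(a,b)$ has an element $p$ with home $a$ and two elements $s,s'$ with home $b$. A *placement* of the module is a choice of three points, denoted by the same letters, with
$$f(a+s)<0<f(a+s'),\qquad f(p+s')<0<f(p+s).\tag{9}$$
We also require that no sum of one of these points and an opposite site lies on $\partial C$.

Placements exist arbitrarily close to the homes. Take distinct $c,\tilde c\in S$ near $a+b$ and a short vector $e$ with $\langle n_c,e\rangle>0>\langle n_{\tilde c},e\rangle$. Put $p=a+2e$, $s=c-a-e$, and $s'=\tilde c-a-e$, and perturb slightly.

The *type* of a placement records which of its sums with opposite sites lie in $C$. There are finitely many types. For each $(a,b)$, fix a type that occurs arbitrarily close to the homes.

The gadget has *levels* $0,\dots,\nu'-1$, where $\nu'$ exceeds $\nu$ by a large constant. Each level has one module for each ordered pair of neighbors. We list the modules level by level.

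Within a module, $p$ is incident with $s'$ but not with $s$. An element listed after a module has the same incidences with that module as its home has, according to the fixed type.

**The core.** The core has an element $p_l$ with home $a^*$ for each row of $\Sigma$. It has an element $s_j$ with home $b^*$ for each column. These two are incident if and only if $\Sigma_{lj}=-1$.

We add *row guards*, which will align the $p_l$. For each gap between rows $k$ and $k+1$ and each $i\le d$, there is a guard $g^+_{i,k}$ with home $c_i-a^*$. It is incident with $p_l$ exactly for $l\le k$. For $i<d$ there is also a guard $g^-_{i,k}$ with the same home. It is incident with $p_l$ exactly for $l>k$. *Column guards* are defined in the same way from the $s_j$, with homes $c'_i-b^*$.

It remains to specify the incidences between row guards and column guards. For each pair $(i,\pm)$ in use, choose $c_i^\pm\in S$ near $c_i$ with $\pm\langle n_{c_i^\pm},v\rangle>0$. This is possible because the Gauss map is open on $S$. We call $c_i^\pm-a^*$ the *hub* of the guards $g^\pm_{i,k}$. Choose hubs for the column guards likewise.

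For almost every choice, no sum of a row hub and a column hub lies on $\partial C$. The number of hubs is constant. So one pattern of membership of these sums in $C$ occurs for hubs arbitrarily close to the homes. Fix this pattern, and let the guards inherit it from their hubs.

**The hypergraph.** Let $\delta>0$ be a small constant, depending only on $C$ and the sites. Let $A_0$ be large compared with $\operatorname{diam}C$ and the lengths of the sites. Take $G(w,N)$ from Theorem 8 for $\delta$ and $A=2\sqrt dA_0$.

Add a copy of the gadget for each $o\in o_0+A_0\mathbb Z^d$ within distance $\sqrt dA_0$ of $[-w,w]^d$. In this copy, the sites are shifted by $o$ on side $0$ and by $-o$ on side $1$. Choose $o_0$ so that no sum of a site and a grid point lies on $\partial C$. Sums of opposite sites from different copies are far from $C$.

Each grid element is its own home. Every pair of opposite elements not treated above is incident if and only if the sum of their homes lies in $C$. This defines $H$ in polynomial time.

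### 5.2 Correctness

**Lemma 13.** *If $\Sigma$ is realizable, then $H$ has a representation in which the grid elements are at their homes and all other elements are arbitrarily close to theirs.*

*Proof.* The incidences defined by homes are correct when all elements are close enough to their homes. So it suffices to place one gadget.

Place the modules in order, each with its fixed type. Put each one so close to its homes that its elements behave like their homes towards all earlier modules. It remains to place the core arbitrarily close to its homes.

Choose hubs close to the homes and with the fixed pattern. Let $\xi,\alpha,y,\beta$ realize $\Sigma$. For small $\tau>0$, put
$$\begin{aligned}\Phi(p_l)&=a^*+\tau\xi_lv+\tau^2\bigl(Q(v,v')y_l-\tfrac12Q(v,v)\xi_l^2\bigr)c_1,\\ \Phi(s_j)&=b^*+\tau\alpha_jv'+\tau^2\bigl(Q(v,v')\beta_j-\tfrac12Q(v',v')\alpha_j^2\bigr)c_1,\\ \Phi(g^\pm_{i,k})&=c_i^\pm-a^*-\tau\,\tfrac{\xi_k+\xi_{k+1}}2\,v.\end{aligned}$$
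Place the column guards analogously. Taylor's theorem gives
$$\begin{aligned}f(\Phi(p_l)+\Phi(s_j))&=\tau^2Q(v,v')(y_l+\beta_j+\xi_l\alpha_j)+O(\tau^3),\\ f(\Phi(p_l)+\Phi(g^\pm_{i,k}))&=\tau\bigl(\xi_l-\tfrac{\xi_k+\xi_{k+1}}2\bigr)\langle n_{c_i^\pm},v\rangle+O(\tau^2).\end{aligned}$$
For small $\tau$, these values have the required signs, and the same holds for the columns. The guards tend to their hubs, so their mutual incidences are correct as well. ∎

**Lemma 14.** *If $H$ is representable, then $\Sigma$ is $2^{-2^\nu}$-realizable.*

*Proof.* Apply Theorem 8 to the grid, and apply the resulting equivalence to the whole representation. Each gadget element has the same incidences with the grid as its home. So in some copy of the gadget, every element lies within $\delta$ of its home. We work in this copy and identify elements with their images.

All implied constants below depend only on $C$ and the sites. For small $\delta$, every sum of elements with neighboring homes lies in a small ball around some $c_i$. On these balls, $f$ has bounded derivatives up to order three. If $p,p'$ share a home and $s,s'$ share a neighboring home, then
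$$\begin{aligned}&f(p+s)+f(p'+s')-f(p+s')-f(p'+s)\\&\qquad=\int_0^1\!\!\int_0^1\nabla^2f\bigl(p+s+t(p'-p)+t'(s'-s)\bigr)(p'-p,\,s'-s)\,dt\,dt'.\end{aligned}\tag{10}$$

**The clusters shrink.** Let $\varepsilon_k$ be the largest distance between two elements with the same home, among the core and the levels $k,k+1,\dots$. Then $\varepsilon_0\le2\delta$.

Consider a module $p,s,s'$ of level $k$ for $(a,b)$. Let $q$ be an element with home $a$ from a later level or from the core. By (9), all four summands of
$$f(p+s)+f(q+s')+\bigl(-f(p+s')\bigr)+\bigl(-f(q+s)\bigr)$$
are non-negative. By (10), their sum is $O(\varepsilon_k^2)$. Hence $|f(q+s)|=O(\varepsilon_k^2)$.

For two such elements $q,q'$, the mean value theorem gives $|\langle n,q-q'\rangle|=O(\varepsilon_k^2)$ for some $n=n_{a+b}+O(\delta)$. The $d$ neighbors $b$ of $a$ have independent normals. So $\varepsilon_{k+1}\le\kappa\varepsilon_k^2$ for a constant $\kappa\ge1$. With $\delta\le1/(4\kappa)$, we obtain
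$$\varepsilon:=\varepsilon_{\nu'}\le2^{-2^{\nu'}}.$$

**The core is aligned.** For $i\le d$, put $\tilde n_i=\nabla f(p_1+g^+_{i,1})$. Define $\tilde v$ from these normals in the way $v$ was defined. Then $\tilde v=v+O(\delta)$.

Let $l<l'$. The guard $g^+_{i,l}$ is incident with $p_l$ but not with $p_{l'}$. So $p_l\ne p_{l'}$. Let $e$ be the unit vector in direction $p_{l'}-p_l$. By the mean value theorem, $\langle\tilde n_i,e\rangle\ge-O(\varepsilon)$ for all $i\le d$. For $i<d$, the guard $g^-_{i,l}$ also gives $\langle\tilde n_i,e\rangle\le O(\varepsilon)$.

The bounds for $i<d$ show that $e=\pm\tilde v+O(\varepsilon)$, and the bound for $i=d$ excludes the minus sign. In the same way, for $j<j'$ the direction of $s_{j'}-s_j$ is $\tilde v'+O(\varepsilon)$, where $\tilde v'=v'+O(\delta)$ is a fixed unit vector.

**The realization.** Put $\mu=\nabla^2f(p_1+s_1)(\tilde v,\tilde v')$. Then $\mu=Q(v,v')+O(\delta)$, so $\mu$ is bounded below by a positive constant. Define
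$$F_{lj}=f(p_l+s_j),\qquad\xi_l=\mu\langle\tilde v,p_l\rangle,\qquad\alpha_j=\langle\tilde v',s_j\rangle.$$
Both sequences increase strictly, and $\Sigma_{lj}F_{lj}\ge0$. By (10), the quotient in (1) is $1+O(\varepsilon)$. If $\nu'-\nu$ is a large enough constant, the error is at most $2^{-2^\nu}$. ∎

*Proof of Theorem 1.* By Lemmas 6, 13, and 14, the hypergraph $H$ is representable exactly for the yes-instances of ETR-INV. Membership is Lemma 5. ∎

*Proof of Theorem 3.* The translates $C+x$ and $C+y$ intersect if and only if $x-y\in C-C$. The body $C-C$ is semialgebraic, and it is curved by Lemma 7. Build $H$ for this body.

Define a graph on the elements of $H$. Elements on opposite sides are adjacent if they are incident. Elements on the same side are adjacent if the difference of their homes lies in $C-C$. For almost every choice of the $c_i$ and $o_0$, such a difference lies on $\partial(C-C)$ only when both homes are grid points.

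For a yes-instance, take $\Phi$ from Lemma 13. Assign the translate $C+(-1)^i\Phi(a)$ to each element $a$ of side $i$. These translates have the required intersection graph. Conversely, negating the translation vectors on side $1$ turns any realization of the graph into a representation of $H$. Then Lemma 14 applies. ∎

## 6 Future directions

For $d\ge3$, some semialgebraic convex bodies are neither curved nor polytopes. Circular cylinders and cones are examples. We expect recognition to be $\exists\mathbb R$-hard for all of them, which would extend Theorem 2 to every dimension. Our proof does not cover them. Theorem 8 itself fails for a cylinder, whose axis can be reparametrized.

It also remains open whether separability can be removed for homothets. Theorem 8 would have to change here too, because representations by arbitrary balls can be deformed by Möbius transformations.

Finally, our grid has constant size, but the proof gives no explicit bound on it. An effective version of Theorem 8 would be of independent interest.

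## A Details of Proposition 4

*Proof.* As in [14], we use the fact that a paraboloid contains the sum of two parabolas. Let $\chi$ be a smooth function with $\chi(t)=-t$ for $t\le1$, with $\chi''(t)>0$ for $t>1$, and with $\chi(t)\to\infty$ as $t\to\infty$. Put
$$g(y)=y_1^2+\dots+y_{d-1}^2+\chi(y_d).$$
Then $\{g\le0\}$ is a smooth convex body of positive Gaussian curvature. This remains true under smooth perturbations of $g$ that are small in the $C^2$-norm.

Enumerate the finite hypergraphs as $H_1,H_2,\dots$. Choose pairwise disjoint open balls $U_k$ near the origin, centered at points of the form $(\xi,\alpha,0,\dots,0,\xi^2+\alpha^2)$. For $H_k$, put
$$\Phi(v)=(\xi_v,0,0,\dots,0,\xi_v^2),\qquad\Phi(e)=(0,\alpha_e,0,\dots,0,\alpha_e^2).$$
Here the $\xi_v$ are distinct, the $\alpha_e$ are distinct, and all sums $\Phi(v)+\Phi(e)$ lie in $U_k$. These sums are distinct zeros of $g$.

Let $g_k$ be a smooth function supported in $U_k$ that vanishes at the sums with $v\in e$ and is positive at the others. Scale the $g_k$ so that $\sum_kg_k$ converges with all derivatives and is small in the $C^2$-norm. The body $\{g+\sum_kg_k\le0\}$ is smooth and positively curved, and its translates represent every $H_k$. ∎
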